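\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\phi{\varphi}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Fractional monodromy from the resonant phase]{Fractional Hamiltonian Monodromy from the Winding of the Resonant Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sugny, Marde\v{s}i\'c, Pelletier, Jebrane and Jauslin computed the fractional monodromy of $m:-n$ resonant systems in two ways: from the discontinuities of the rotation angle, and from the Gauss-Manin transport along a complex path avoiding the singular fibers. We give a short proof of both results, for all coprime $m$ and $n$ at once. It uses the increments of the two oscillator angles over one period. At each singular fiber one of them is continuous, and an integer combination of the two is a winding number that can be read off from two signs. The same relation gives the transport of homology classes.
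\end{abstract}
\maketitle

\section{Introduction}
Let $F=(H,J)$ be the energy-momentum map of an integrable system with two degrees of freedom. Its compact regular fibers are unions of tori, and transport along a loop of regular values acts on the period lattice of such a torus by an integer matrix. This is Hamiltonian monodromy \cite{duist}. Nekhoroshev, Sadovski\'i and Zhilinski\'i \cite{NSZ1,NSZ2} found that the loop may also cross a line of curled tori. Only a sublattice survives the crossing, so the matrix has rational entries. For two oscillators in $m:-n$ resonance its off-diagonal entry is $-1/mn$.

The known proofs are geometric or analytic. The geometric ones follow cycles through the singular fibers \cite{NSZ2,neko}; for systems of type $1:-2$ see also Refs.~\cite{BEL,tonk}. Efstathiou and Broer \cite{EB} simplified the fibration by passing to a branched covering. The shortest argument we know is that of Martynchuk and Efstathiou \cite{ME}, which applies to general circle actions. It identifies the entry with the Euler number of a Seifert manifold, and computes this number from the fixed points by means of a finite quotient and its Euler class. The analytic proofs concern the rotation angle $\Theta$ and a rescaled return time $\tau$. Their limits at a curled torus were obtained from elliptic integrals for the $1:-2$ resonance in Ref.~\cite{ECS}. Sugny, Marde\v{s}i\'c, Pelletier, Jebrane and Jauslin \cite{SMPJJ} treated the $m:-n$ resonance by expanding the branch points of a hyperelliptic curve and evaluating the dominant part of a singular integral. They also showed, by Picard-Lefschetz theory and a residue computation, that the same matrix is obtained when the loop avoids the singular line through complex values of the energy. The later proof of Schmidt and Dullin \cite{SD} takes its main limits from Ref.~\cite{SMPJJ}.

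The purpose of this paper is to prove the real and the complex theorem of Ref.~\cite{SMPJJ} without evaluating any singular integral. Let $\Phi_1$ and $\Phi_2$ be the increments of the angles $\phi_1$ and $\phi_2$ of the two oscillators over one period of the reduced motion. A curled torus contains points where one oscillator is at rest, but the angle of the other is defined on the whole of it, and the increment of that angle is continuous there. Moreover, the resonant phase $n\phi_1+m\phi_2$ is a function on the reduced orbit. Hence $n\Phi_1+m\Phi_2$ is $2\pi$ times a winding number, which turns out to change by one with the sign of the energy. These two facts determine the jumps of $\Theta$. The second one says that an analytic function is constant, so it also holds along the complex path.

Some ingredients have precedents. A splitting of $\Theta$ into two terms, one for each oscillator, appears in Refs.~\cite{SMPJJ,SD}, where the jump of each term is obtained from its asymptotics. The forms $d\phi_1/m$ and $-d\phi_2/n$ are rotation forms in the sense of Ref.~\cite{EGMS}. It is shown there that, along a loop of regular values, the integral of such a form differs from the rotation angle by a step function; the resonant case is left for later work. Comparing two angles on their common domain is also the classical clutching description of the Hopf fibration. What we add is the use of the exact relation between $\Phi_1$ and $\Phi_2$ in place of the computation at the singular fiber.

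The real theorem is proved in Sec.~\ref{real} and the complex one in Sec.~\ref{complex}. Together they cover Propositions 1--5 and Sec.~3.5 of the arXiv version of Ref.~\cite{SMPJJ}, and they use no earlier result on monodromy. Sec.~\ref{conc} concludes. Appendix~\ref{geom}, which is not needed for these two theorems, derives the homological statement of Refs.~\cite{EB,ME} for the same systems, with no covering space or Euler class.

\section{The real approach}\label{real}
\subsection{The $m:-n$ resonance}
Let $m,n\geq1$ be coprime. On $T^*\R^2$ we write $p_k+iq_k=\sqrt{2I_k}\,e^{i\phi_k}$, so that Hamilton's equations are $\dot\phi_k=\partial H/\partial I_k$ and $\dot I_k=-\partial H/\partial\phi_k$. Put
\[
x=2mI_1,\qquad x'=2nI_2,\qquad J=\tfrac12(x-x'),
\]
and
\[
\pi_2+i\pi_3=\sqrt{m^nn^m}\,(q_1+ip_1)^n(q_2+ip_2)^m=\rho\,e^{i\chi},
\]
where
\begin{equation}\label{chi}
\rho=x^{n/2}x'^{\,m/2},\qquad \chi=\tfrac{\pi}{2}(m+n)-n\phi_1-m\phi_2 .
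\end{equation}
The flow of $J$ turns $\phi_1$ and $\phi_2$ with speeds $m$ and $-n$, and it preserves $x$, $x'$ and $\chi$. The Hamiltonian is
\begin{equation}\label{ham}
H=\pi_3+R(x,x'),\qquad R=x^{n'}x'^{\,m'}\tilde R(x,x'),
\end{equation}
where $\tilde R$ is a real polynomial and the integers $n',m'$ satisfy $2n'\geq n$ and $2m'\geq m$. On the fiber $F^{-1}(h,j)$ we have $x'=x-2j$, $\pi_3=h-R$ and
\[
\pi_2^2=Q(x):=\rho^2-(h-R)^2 .
\]
We call a root of the polynomial $Q$ \emph{admissible} if it is real and larger than $x_0=\max(0,2j)$. At $x=x_0$ both $\rho$ and $R$ vanish.

Let $\Gamma$ be a smooth counterclockwise loop around the origin of the $(j,h)$-plane which meets the line $C=\{h=0\}$ twice, transversally. It passes from $h>0$ to $h<0$ at a point with $j<0$, and returns at a point with $j>0$. We make two assumptions.
\begin{itemize}
\item[(H1)] At the two crossings, the limit of $|R|/\rho$ as $x\downarrow x_0$ is less than $1$.
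\item[(H2)] At points of $\Gamma$ with $h\neq0$, the two smallest admissible roots $x_-<x_+$ exist and are simple. At the crossings, the smallest admissible root $x_+$ exists and is simple, and we put $x_-=x_0$.
\end{itemize}
Then $Q>0$ on $(x_-,x_+)$. We consider the component $\Lambda(h,j)$ of the fiber on which $x_-\le x\leq x_+$.

These assumptions include the setting of Ref.~\cite{SMPJJ}. There $2n'>n$ and $2m'>m$, so the limit in (H1) is zero (for $m=1$, $m'=0$ see Remark~\ref{mone}). Multiple admissible roots correspond to critical orbits of $F$ with $I_1I_2\neq0$, so (H2) expresses the requirement that the fibers $\Lambda$ over $\Gamma$ be regular or curled tori. The $1:-2$ system of Refs.~\cite{ECS,SMPJJ} has $R=\varepsilon xx'$, and (H1) then asks that $2\varepsilon^2|j|<1$ at the crossing with $j<0$.

\subsection{Fractional Hamiltonian Monodromy}
By Eqs.~(\ref{chi}) and (\ref{ham}), the equations of motion on a fiber are $\dot x=2mn\,\pi_2$ and $\dot\phi_k=mn\,A_k$, where
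\[
A_1=\frac{h-R}{x}+\frac2n\,\frac{\partial R}{\partial x},\qquad
A_2=\frac{h-R}{x'}+\frac2m\,\frac{\partial R}{\partial x'} .
\]
For $h\neq0$ the reduced motion runs around an oval $\delta$, from $x_-$ to $x_+$ with $\pi_2=\sqrt Q$ and back with $\pi_2=-\sqrt Q$. Set $A_0=x^{n-1}x'^{\,m-1}/mn$ and
\begin{equation}\label{periods}
\Phi_k=\int_{x_-}^{x_+}\frac{A_k\,dx}{\sqrt Q}\quad(k=1,2),\qquad
\tau=\int_{x_-}^{x_+}\frac{A_0\,dx}{\sqrt Q}.
\end{equation}
Thus $\Phi_k$ is the increment of $\phi_k$ over one turn, and $\tau$ is the duration of a turn for the rescaled vector field $X_H/(x^{n-1}x'^{\,m-1})$. Fix integers $u,v$ with $mu-nv=1$. The angle $u\phi_1+v\phi_2$ has speed $1$ along the flow of $J$, and its increment
\[
\Theta=u\Phi_1+v\Phi_2
\]
is the rotation angle. The period lattice of $X_J$ and the rescaled field has the basis $e_1=(2\pi,0)$, $e_2=(-\Theta,\tau)$. We use the definition of Refs.~\cite{ECS,SMPJJ}.

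\begin{definition}
Suppose that $\tau$ extends to a positive continuous function on $\Gamma$ and that $\Theta$ has one-sided limits at the crossings. Add a constant to $\Theta$ after each crossing so as to obtain a continuous function $\tilde\Theta$, and let $\Delta\Theta$ be its net change along $\Gamma$. The vector $ae_1+be_2$, with $a,b\in\Z$, is \emph{transportable} if $ae_1+b(-\tilde\Theta,\tau)$ stays in the period lattice. The \emph{monodromy matrix} is
\[
M=\begin{pmatrix}1&0\\-\Delta\Theta/2\pi&1\end{pmatrix}.
\]
\end{definition}

\begin{proposition}\label{propreal}
Assume {\rm(H1)} and {\rm(H2)}. Then $\tau$ extends to a positive continuous function on $\Gamma$, and $\Theta$ has one-sided limits at the crossings, with
\begin{equation}\label{jumps}
\Theta(0^+,j)-\Theta(0^-,j)=\begin{cases}2\pi u/n&\text{for }j<0,\\ 2\pi v/m&\text{for }j>0.\end{cases}
\end{equation}
The transportable vectors form the sublattice generated by $e_1$ and $mn\,e_2$, and
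\begin{equation}\label{matrix}
M=\begin{pmatrix}1&0\\-\frac1{mn}&1\end{pmatrix}.
\end{equation}
\end{proposition}

\subsection{Computation of the monodromy matrix}
We need one identity and one estimate.

\begin{lemma}\label{identity}
For $h\neq0$, let $\sigma=\sgn h$ and let $\eta$ be the sign of $h-R$ at $x=x_+$. Then
\[
n\Phi_1+m\Phi_2=\pi(\sigma-\eta).
\]
\end{lemma}
\begin{proof}
By Eq.~(\ref{chi}), the left side is minus the increment of $\chi$ along $\delta$. We have $\sin\chi=(h-R)/\rho$, and $\cos\chi$ is positive on the way out and negative on the way back. Hence
\[
n\Phi_1+m\Phi_2=-2\Big[\arcsin\frac{h-R}{\rho}\Big]_{x_-}^{x_+}.
\]
At $x_\pm$ the quotient $(h-R)/\rho$ is $1$ or $-1$. At $x_+$ it is $\eta$. At $x_-$ it is $\sigma$, because $h-R$ equals $h$ at $x_0$ and cannot vanish on $[x_0,x_-)$, where $Q<0$.
\end{proof}

\begin{lemma}\label{estimate}
Let $(h,j)$ tend to a crossing $(0,j_0)$. Then $x_\pm$ and $\tau$ tend to their values at $(0,j_0)$, the integral for $\tau$ in Eq.~{\rm(\ref{periods})} being convergent there. The same holds for $\Phi_2$ if $j_0<0$, and for $\Phi_1$ if $j_0>0$.
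\end{lemma}
\begin{proof}
The formulas are symmetric in $(x,n,A_1)$ and $(x',m,A_2)$, so we take $j_0<0$. Changing the signs of both $h$ and $R$ preserves $Q$ and $A_0$ and changes the sign of $A_2$, so we take $h\geq0$. All constants below are uniform for $j$ near $j_0$.

The functions $\rho\pm R$ are holomorphic in $s=\sqrt x$ near $s=0$. By (H1), both vanish to order exactly $n$, with positive leading coefficients. Therefore $\zeta=(\rho+R)^{1/n}$ is a holomorphic coordinate near $s=0$, positive for $s>0$. The function $g=(\rho-R)/(\rho+R)$ is holomorphic and satisfies $\Re g\geq2c$ on a small disc $D$ centered at $\zeta=0$, for some $c>0$. On this disc,
\begin{equation}\label{factor}
Q=(\rho+R-h)(\rho-R+h)=\zeta^{2n}\,(1-h\zeta^{-n})\,(g+h\zeta^{-n}).
\end{equation}
For small $h>0$ the only positive root in $D$ is thus the simple root $\zeta=h^{1/n}$. This is $x_-$, and it tends to $0$. By (H2), the next root $x_+$ is the holomorphic continuation of the simple root $x_+(0,j_0)$.

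Let $A$ be $A_0$ or $A_2$. Since $x^{n'}$ divides $R$ and $\partial R/\partial x'$, we have $A=O(|\zeta|^{n-1})$ at the points of $D$ where $|h|\leq|\zeta|^n$. Also $dx/d\zeta=O(|\zeta|)$. So Eq.~(\ref{factor}) gives a constant $B$ such that, in $D$,
\begin{equation}\label{bound}
\Big|\frac{A\,dx}{\sqrt Q}\Big|\leq\frac{B\,|d\zeta|}{\sqrt{|1-h\zeta^{-n}|}}
\quad\text{if }\ |h\zeta^{-n}|\leq1\ \text{ and }\ \Re(g+h\zeta^{-n})\geq c .
\end{equation}

Cut the integral at $x=\lambda^2$, with $\lambda>0$ small. On $[x_-,\lambda^2]$ the bound (\ref{bound}) applies, and $1-h\zeta^{-n}\geq(\zeta-h^{1/n})/\zeta$. This part of the integral is therefore $O(\lambda)$, uniformly for small $h\geq0$. The part over $[\lambda^2,x_+]$ is holomorphic in $(h,j)$ near $(0,j_0)$, since the substitution $x=x_+-(x_+-\lambda^2)r^2$, $0\leq r\leq1$, makes its integrand regular. Let first $(h,j)\to(0,j_0)$ and then $\lambda\to0$.
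\end{proof}

\begin{proof}[Proof of Proposition~\ref{propreal}]
Away from the crossings, $x_\pm$ are simple roots and the integrals (\ref{periods}) are continuous. By Lemma~\ref{estimate}, $\tau$ and $x_+$ are then continuous on all of $\Gamma$, and $\tau>0$ because its integrand is positive. Since $|h-R|=\rho>0$ at $x_+$, the sign $\eta$ is constant. Lemma~\ref{identity} and $mu-nv=1$ give
\begin{equation}\label{two}
\Theta=\frac{u\pi(\sigma-\eta)-\Phi_2}{n}=\frac{v\pi(\sigma-\eta)+\Phi_1}{m}.
\end{equation}
Use the first expression at the crossing with $j<0$ and the second at the crossing with $j>0$. By Lemma~\ref{estimate} only $\sigma$ jumps, which proves Eq.~(\ref{jumps}). The constants added to $\Theta$ along $\Gamma$ are thus $2\pi u/n$ and $-2\pi v/m$, so
\[
\Delta\Theta=2\pi\Big(\frac un-\frac vm\Big)=\frac{2\pi}{mn}.
\]
Finally, $ae_1+be_2$ is transportable if and only if $bu/n$ and $bv/m$ are integers. As $\gcd(u,n)=\gcd(v,m)=1$, this means that $mn$ divides $b$.
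\end{proof}

\begin{remark}
The jumps (\ref{jumps}) do not depend on where $C$ is crossed. Hence any loop which avoids the origin, crosses $C$ transversally and satisfies {\rm(H1)} and {\rm(H2)} has $\Delta\Theta=2\pi w/mn$, where $w$ is its winding number around the origin.
\end{remark}

\begin{remark}\label{mone}
For $m=1$ take $(u,v)=(1,0)$. Only the half-line $h=0$, $j\leq0$ is singular, and one may also allow $m'=0$, the rest of $\Gamma$ carrying a continuous family of regular tori. Indeed, these tori avoid the plane $I_1=0$, on which $H=0$ and $J\leq0$, so $\Theta=\Phi_1$ and $\tau$ are continuous along them. At the crossing with $j<0$, none of our arguments involves $m'$. Thus $\Delta\Theta=2\pi/n$ in this case too, and Proposition~\ref{propcomplex} below holds with a single half-circle.
\end{remark}

\begin{remark}
As a check, take the $1:-2$ system with $\varepsilon>0$ and $(u,v)=(1,0)$. For $h=0$, $j<0$ we have $Q=x^2x'(1-\varepsilon^2x')$, $A_2=\varepsilon x$ and $\eta=-1$. Hence $\Phi_2=\pi-2\arcsin(\varepsilon\sqrt{2|j|})$, and Eq.~{\rm(\ref{two})} gives
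\[
\Theta(0^\pm,j)=\pm\frac\pi2+\arcsin\big(\varepsilon\sqrt{2|j|}\big).
\]
As $j\to0$ we recover the values $\pm\pi/2$ of Ref.~\cite{SMPJJ}.
\end{remark}

\section{Extension to the complex domain}\label{complex}
\subsection{Idea of the method}
The functions $\Theta$ and $\tau$ are the integrals over $\delta$ of the forms
\[
\omega_\Theta=(uA_1+vA_2)\,\frac{dx}{2y},\qquad \omega_\tau=A_0\,\frac{dx}{2y}
\]
on the Riemann surface $y^2=Q(x)$, punctured where $xx'=0$. They are continued analytically in $h$ by deforming $\delta$ continuously with the surface, which is the Gauss-Manin transport. For fixed $j$ this is possible outside a finite set of values of $h$. Indeed, a multiple root of $Q$ forces $h$ to be a critical value of one of the nonconstant algebraic functions $R\pm\rho$, or a value of $R$ at a zero of $xx'$; and the degree of $Q$ drops for at most finitely many $h$.

By the proof of Lemma~\ref{estimate}, (H1) and (H2) persist near the crossings, so we may suppose that $j$ is constant on $\Gamma$ near each of them. Following Ref.~\cite{SMPJJ}, we replace each of the two segments $|h|<h_0$ by a half-circle $|h|=h_0$ in the upper or lower half of the complex $h$-plane, with $h_0$ small. Transport along a half-circle sends the real oval at its initial point to $\delta+\delta_0$, where $\delta$ is now the real oval at its final point. This defines a cycle $\delta_0$ for each crossing.

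Let $\Delta\Theta_\Gamma(h_0)$ be the sum of the changes of $\Theta$ along the two real arcs and of its analytic continuations along the two half-circles. The sum telescopes to the sum of the integrals of $\omega_\Theta$ over the two cycles $\delta_0$. Define $\Delta\tau_\Gamma(h_0)$ in the same way.

\begin{proposition}\label{propcomplex}
Assume {\rm(H1)} and {\rm(H2)}, and let $h_0\to0$. The changes of $\Theta$ and $\tau$ along each half-circle tend to $0$, and
\[
\int_{\delta_0}\omega_\tau\to0,\qquad
\int_{\delta_0}\omega_\Theta\to\begin{cases}2\pi u/n&\text{for }j<0,\\-2\pi v/m&\text{for }j>0.\end{cases}
\]
Consequently $\Delta\tau_\Gamma(h_0)\to0$ and $\Delta\Theta_\Gamma(h_0)\to2\pi/mn$: the Gauss-Manin transport gives the matrix {\rm(\ref{matrix})}.
\end{proposition}

Eq.~(\ref{two}) survives analytic continuation. So we only have to check that the bound (\ref{bound}) holds along the transported cycle.

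\subsection{Computation from the Gauss-Manin transport}
\begin{lemma}\label{bypass}
Let $(0,j_0)$ be a crossing. Continue $\tau$, together with $\Phi_2$ if $j_0<0$ or $\Phi_1$ if $j_0>0$, along $h=\pm h_0e^{it}$, starting from $t=0$. As $h_0\to0$, these continuations tend to the limits of Lemma~\ref{estimate}, uniformly for $|t|\leq\pi$.
\end{lemma}
\begin{proof}
We keep the notation and the reductions of the proof of Lemma~\ref{estimate}, so $j_0<0$ and $h=h_0e^{it}$. Put $\zeta_t=h_0^{1/n}e^{it/n}$ and fix $K$ with $0<K^{-n}\leq\min(c,\frac12)$, $K>1$. For $h_0$ small compared with $\lambda$, let $\ell_t$ be the path made of four pieces:
\begin{enumerate}
\item the radial segment from $\zeta=\zeta_t$ to $\zeta=K\zeta_t$;
\item the arc $\zeta=K\zeta_{t'}$, with $t'$ going from $t$ to $0$;
\item the real segment from $\zeta=K\zeta_0$ to the point $x=\lambda^2$;
\item the segment of the $x$-plane from $\lambda^2$ to $x_+(h,j_0)$.
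\end{enumerate}
On the first piece $h\zeta^{-n}$ lies in $(0,1]$. On the second and third, $|h\zeta^{-n}|\leq\min(c,\frac12)$. So the bound (\ref{bound}) applies on all three, and by Eq.~(\ref{factor}) the only root of $Q$ on them is the simple root $\zeta_t$. The only root on the fourth piece is $x_+$.

The path $\ell_t$ avoids the punctures, depends continuously on $t$, and equals $[x_-,x_+]$ for $t=0$. Running along it on one sheet and back on the other therefore gives the transport of $\delta$, and the continuations are the integrals $\int_{\ell_t}A\,dx/\sqrt Q$. By (\ref{bound}), the first piece contributes at most
\[
B\,h_0^{1/n}\int_1^K\frac{dr}{\sqrt{1-r^{-n}}}=O(h_0^{1/n}).
\]
The next two contribute at most $\sqrt2\,B$ times their length in the $\zeta$-plane, which is $O(\lambda)$. The fourth gives the holomorphic function of $h$ found in the proof of Lemma~\ref{estimate}. Let first $h_0\to0$ and then $\lambda\to0$.
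\end{proof}

\begin{proof}[Proof of Proposition~\ref{propcomplex}]
Eq.~(\ref{two}) holds on a real interval around the initial point of each half-circle. It therefore holds for the analytic continuations, with $\sigma$ and $\eta$ keeping their initial values. By Lemma~\ref{bypass}, the changes of $\Theta$ and $\tau$ along the half-circle tend to $0$.

The integral of $\omega_\Theta$ over $\delta_0$ is the continued value of $\Theta$ minus its real value at the final point. It thus tends to $\Theta(0^+,j)-\Theta(0^-,j)$ for $j<0$, and to $\Theta(0^-,j)-\Theta(0^+,j)$ for $j>0$. These numbers are given by Eq.~(\ref{jumps}), and their sum is $2\pi/mn$. For $\tau$ the corresponding differences vanish.
\end{proof}

\begin{remark}
The proof also identifies $\delta_0$. Let $j_0<0$ and $n\geq2$. Outside a disc $|x|=O(h_0^{2/n})$, the path $\ell_{\pm\pi}$ coincides with the real segment $[x_-,x_+]$ for $h=-h_0$. The branches of $\sqrt Q$ agree as well, because $Q(\lambda^2)$ stays near a positive number. Hence $\delta_0$ lies over a short path from the branch point $\zeta_{\pm\pi}$, where $\arg x=\pm2\pi/n+o(1)$, to the real branch point $x_-$. This is the vanishing cycle between adjacent branch points found in Ref.~\cite{SMPJJ}.
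\end{remark}

\section{Conclusion}\label{conc}
The value $1/mn$ comes from Lemma~\ref{identity}: the winding number of the resonant phase changes by one with the sign of $h$. The only analysis required is the bound (\ref{bound}), which shows that the increment of the nonsingular angle is continuous, along real and complex paths alike. The method uses the two globally defined oscillator angles. For circle actions without such coordinates, the more general theorem of Ref.~\cite{ME} remains the appropriate tool.

\appendix
\section{Geometric construction}\label{geom}
We assume (\ref{ham}), (H1) and (H2). Parametrize $\Gamma$ by $t\in[0,1]$, with $h>0$ at the base point, and let
\[
N=\{(z,t):z\in\Lambda(\Gamma(t))\}.
\]
Its ends $N_0$ and $N_1$ are two copies of the base torus. Following Refs.~\cite{EB,ME}, a class $\alpha_0\in H_1(N_0)$ is \emph{transported} to $\alpha_1\in H_1(N_1)$ if the two classes are equal in $H_1(N)$. Let $\beta_1$ be the class of an orbit of $J$, and let $\beta_2$ be a class which projects to $\delta$.

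\begin{proposition}
The class $\alpha_0=a\beta_1+b\beta_2$ can be transported if and only if $mn$ divides $b$. Its transport is then unique and equals $\alpha_0-\frac b{mn}\beta_1$.
\end{proposition}
\begin{proof}
Cut $N$ along a torus $N'$ with $h<0$ into a part $N^-\supset N_0$, which contains the crossing with $j<0$, and a part $N^+\supset N_1$. The angle $\phi_2$ is defined on $N^-$ and the angle $\phi_1$ on $N^+$. Let $w_2$ and $w_1$ be their winding numbers. The function $2x-x_--x_+-i\pi_2$ is continuous and nowhere zero on $N$, and its winding number $d$ is the degree of a cycle over $\delta$. On a torus with $h\neq0$, Lemma~\ref{identity} reads
\[
nw_1+mw_2=\tfrac12(\sigma-\eta)\,d .
\]
Therefore the cohomology classes $-mw_2$ on $N^-$ and $nw_1+\frac12(1+\eta)d$ on $N^+$ agree on $N'$. By the Mayer-Vietoris sequence they are the restrictions of a class $\xi\in H^1(N;\Z)$. This class equals $-mw_2$ on $N_0$ and $-mw_2+d$ on $N_1$. Suppose $\alpha_0$ is transported to $\alpha_1$. Evaluating $d$ gives $\alpha_1=\alpha_0+k\beta_1$ with $k\in\Z$. Evaluating $\xi$, and using $w_2(\beta_1)=-n$, gives $mnk+b=0$.

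For the converse, note that $\Gamma$ is transverse to $F$ along $N$. Where $I_1I_2\neq0$ this follows from (H2). Where $I_1I_2=0$, the image of $dF$ contains the direction of $C$. So $N$ is a compact orientable $3$-manifold with boundary. Since $\phi_2$ has speed $-n$ along the flow of $J$, its zero level in $N^-$ is a compact orientable surface with boundary in $N_0\cup N'$. (This is the usual cross-section of a curled torus \cite{NSZ2,SD}.) It meets each orbit in $N_0$ at $n$ points, all with the same sign, so it transports a class with $d=n$ across $N^-$. The class $\beta_1$ is also transported, since all orbits are homotopic. Hence every class with $n\mid d$ crosses $N^-$. In the same way, using $\phi_1$, every class with $m\mid d$ crosses $N^+$. As $d$ is preserved, every class with $mn\mid d$ crosses $N$.
\end{proof}

\end{document}
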